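\documentclass{amsart}

\usepackage{latexsym,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Short Proof of a Vanishing Theorem]{A short proof of the
monotonicity formula and vanishing theorem for vector bundle valued
$p$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dong and Wei proved a monotonicity formula, and with it a vanishing
theorem, for vector bundle valued $p$-forms that satisfy an
$F$-conservation law on a manifold with a pole whose radial curvature is
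negatively pinched, zero, or rapidly decaying. We give a short
self-contained proof that treats the three cases at once. The
Cauchy--Schwarz inequality, applied to the index form, takes the place
of the Hessian comparison and quasi-isometry theorems. One integration
by parts takes the place of the coarea formula and the differential
inequality. The argument allows more general curvature bounds and gives
a larger exponent in the decaying case. For curvature of polynomial
growth, it also removes a boundary hypothesis from the corresponding
result of Dong and Wei.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps of finite energy from $\mathbb{R}^m$ to $S^m$ are constant
when $m>2$, as Garber, Ruijsenaars, Seiler and Burns showed in
\cite{GRSB}. The stress-energy tensor of Baird and Eells \cite{BE} has
since become the usual route to results of this kind. Vanishing theorems
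for vector bundle valued forms were obtained by Sealey \cite{Se},
Karcher and Wood \cite{KW} and Xin \cite{Xi}. Price \cite{Pr} proved a
monotonicity formula for Yang-Mills fields, and Ara \cite{Ar} extended
the stress-energy tensor to $F$-harmonic maps.

In \cite{DW}, Dong and Wei brought these subjects under one theorem.
Let $M^m$ have a pole $x_0$, and let $\omega$ be a vector bundle valued
$p$-form satisfying an $F$-conservation law (cf.\ Definition 2.1). Write
$d_F=\sup_{t>0}tF'(t)/F(t)$. Suppose that one of the following holds for
the radial curvature $K_r$:
\begin{itemize}
\item[(i)] $-\alpha^2\le K_r\le-\beta^2$, where $\alpha,\beta>0$ and
$(m-1)\beta\ge 2p\alpha d_F$;
\item[(ii)] $K_r=0$ and $m>2pd_F$;
\item[(iii)] $-A(1+r^2)^{-1-\epsilon}\le K_r\le B(1+r^2)^{-1-\epsilon}$,
where $\epsilon>0$, $A\ge0$, $0<B<2\epsilon$ and
$m-(m-1)\frac{B}{2\epsilon}>2p\,e^{A/2\epsilon}d_F$.
\end{itemize}
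Their main result \cite[Theorems 4.1 and 5.1]{DW} is the monotonicity
formula
\begin{equation}\label{mono}
\frac1{\rho_1^{\lambda}}\int_{B_{\rho_1}}F\Big(\frac{|\omega|^2}2\Big)dv
\le
\frac1{\rho_2^{\lambda}}\int_{B_{\rho_2}}F\Big(\frac{|\omega|^2}2\Big)dv,
\qquad 0<\rho_1\le\rho_2,
\end{equation}
with the exponent
\begin{equation}\label{lamDW}
\lambda=\begin{cases}
m-2p\frac{\alpha}{\beta}d_F&\text{in case (i)},\\
m-2pd_F&\text{in case (ii)},\\
m-(m-1)\frac B{2\epsilon}-2p\,e^{A/2\epsilon}d_F&\text{in case (iii)},
\end{cases}
\end{equation}
together with its consequence that $\omega\equiv0$ when the energy on
$B_\rho$ is $o(\rho^\lambda)$ as $\rho\to\infty$.

The proof in \cite{DW} quotes from Greene and Wu \cite{GW} an estimate of
$\Hess r$ for each case; the one for (iii) rests on their quasi-isometry
theorem. It then applies the divergence theorem on balls, converts the
boundary term by the coarea formula, and integrates a differential
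inequality. Dong \cite{Do} and Dong and Lin \cite{DL} carried this scheme
over to exhaustion functions, still quoting the Hessian estimates. Han,
Li, Ren and Wei \cite{HLRW} and Wei \cite{We} obtained Hessian estimates
under further curvature conditions, by comparing solutions of
differential equations and inequalities.

In this paper we prove the theorem of Dong and Wei in full, without
quoting a comparison theorem and without dividing the proof into these
cases. Conditions (i)--(iii) all say that $K_r$ lies between two
nonpositive constants, up to errors that are integrable against $r\,dr$.
By the Cauchy--Schwarz inequality, such errors change the \emph{index
form} by at most explicit constant factors. The Hessian of $r$ is the
minimum of the index form, so it changes by at most the same factors
(cf.\ Lemma 3.2). The perturbed Jacobi equation never has to be solved or
estimated. Formula \eqref{mono} then comes from testing the conservation
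law against one vector field (cf.\ Lemma 2.1). The resulting Theorem 3.1
contains (i)--(iii), and it replaces $e^{A/2\epsilon}$ in \eqref{lamDW}
by $1+A/2\epsilon$. The same tools show that hypothesis (4.15) of
\cite[Proposition 4.1 and Theorem 5.2]{DW} is unnecessary (cf.\
Proposition 3.1).

Each ingredient is classical. The index lemma is in the textbooks
(e.g.\ \cite[Chapter 10]{dC}), and we include its proof. Inequality
\eqref{CS} is the elementary estimate behind Bargmann's criterion
\cite{Ba} for the absence of bound states. The cut-off function in Lemma
2.1 is, for $\lambda=2$, the one used by Simon \cite[\S1]{Si} for
surfaces. The pointwise estimate in that lemma is essentially
\cite[Lemma 4.2]{DW}, put in the eigenvalue form of \cite[(2.9)]{DL}.
What we contribute is their combination into a single short argument.

Section 2 recalls $F$-conservation laws and reduces \eqref{mono} to an
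eigenvalue inequality. Section 3 verifies that inequality. Section 4
contains the vanishing theorem and its applications. Results of
\cite{DW} are cited by their numbers in the arXiv version.

In all that follows, $F:[0,\infty)\to[0,\infty)$ is $C^2$ and strictly
increasing, with $F(0)=0$ and $d_F<\infty$. The manifold $(M^m,g)$ is
complete and has a pole $x_0$, that is, $\exp_{x_0}$ is a diffeomorphism.
We write $r$ for the distance from $x_0$, $B_\rho=\{r<\rho\}$, and $K_r$
for the sectional curvature of the planes that contain $\nabla r$.

\section{Stress-Energy Tensors and $F$-Conservation Laws}

Let $\xi:E\to M$ be a Riemannian vector bundle, and let $A^p(\xi)$,
$p\ge1$, be the space of smooth $E$-valued $p$-forms. For
$\omega\in A^p(\xi)$ and an orthonormal frame $\{e_i\}$, set
$|\omega|^2=\sum_{i_1<\dots<i_p}|\omega(e_{i_1},\dots,e_{i_p})|^2$ and
\[
f=F\Big(\frac{|\omega|^2}2\Big),\qquad
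T(Y,Z)=F'\Big(\frac{|\omega|^2}2\Big)\langle i_Y\omega,i_Z\omega\rangle,
\qquad S=fg-T .
\]

\begin{definition}[\cite{DW}]
The tensor $S$ is the \emph{stress-energy tensor} of $\omega$. The form
$\omega$ satisfies an \emph{$F$-conservation law} if $\dv S=0$.
\end{definition}

Since $F'\ge0$ and $\sum_i|i_{e_i}\omega|^2=p|\omega|^2$, we have
\begin{equation}\label{T}
T\ge0,\qquad \tr T\le 2pd_F\,f .
\end{equation}
The function $r^2/2$ is smooth because $x_0$ is a pole. Put
\[
H=\Hess(r^2/2)=dr\otimes dr+r\Hess r ,
\]
and let $H_{\max}$ be its largest eigenvalue. Off $x_0$, the vector
$\nabla r$ is an eigenvector of $H$ with eigenvalue $1$. In particular
$H_{\max}\ge1$.

\begin{lemma}
Let $\lambda>0$, and suppose that
\begin{equation}\label{eig}
\tr H-2pd_F\,H_{\max}\ge\lambda\qquad\text{on }M\setminus\{x_0\}.
\end{equation}
Then \eqref{mono} holds for every $\omega\in A^p(\xi)$ that satisfies an
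$F$-conservation law.
\end{lemma}

\begin{proof}
By \eqref{T} and \eqref{eig},
\[
\langle S,H\rangle\ge f\tr H-H_{\max}\tr T\ge\lambda f,
\qquad S(\nabla r,\nabla r)\le f .
\]
Take
\[
Y=\phi(r)\,r\nabla r,\qquad
\phi(r)=\big(\max\{r,\rho_1\}^{-\lambda}-\rho_2^{-\lambda}\big)_+ .
\]
This field is Lipschitz with compact support, and
$\nabla Y=\phi H+r\phi'\,dr\otimes dr$ almost everywhere. As $\dv S=0$,
the Leibniz rule gives $\dv(i_YS)=\langle S,\nabla Y\rangle$. Since
$\phi\ge0\ge\phi'$, the divergence theorem yields
\[
0=\int_M\big(\phi\langle S,H\rangle+r\phi'S(\nabla r,\nabla r)\big)\,dv
\ge\int_M(\lambda\phi+r\phi')f\,dv .
\]
This is \eqref{mono}, because
$\lambda\phi+r\phi'=\lambda\big(\rho_1^{-\lambda}\mathbf 1_{B_{\rho_1}}
-\rho_2^{-\lambda}\mathbf 1_{B_{\rho_2}}\big)$ almost everywhere.
\end{proof}

\section{Monotonicity Formulae}

Fix a point $x$ with $r(x)=\rho>0$ and a unit vector $v\perp\nabla r$ at
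$x$. Let $\gamma:[0,\rho]\to M$ be the unit speed geodesic from $x_0$ to
$x$. Denote by $\mathcal V$ the set of smooth fields $V\perp\gamma'$
along $\gamma$ with $V(0)=0$ and $V(\rho)=v$. Writing
$RV=R(V,\gamma')\gamma'$, so that $\langle RV,V\rangle=K_r|V|^2$, the
index form is
\[
I(V)=\int_0^\rho\big(|V'|^2-\langle RV,V\rangle\big)\,ds .
\]

\begin{lemma}[Index lemma]
$H(v,v)=\rho\,\min_{V\in\mathcal V}I(V)$.
\end{lemma}

\begin{proof}
Let $U$ be the symmetric operator $\Hess r$ on $(\gamma')^\perp$.
Differentiating $\nabla_{\nabla r}\nabla r=0$ gives $U'+U^2+R=0$. Hence
\[
\langle UV,V\rangle'=|V'|^2-\langle RV,V\rangle-|V'-UV|^2 .
\]
As $s\to0$, $V=O(s)$ and $sU=H|_{(\gamma')^\perp}$ is bounded.
Integration therefore gives
\[
\Hess r(v,v)=I(V)-\int_0^\rho|V'-UV|^2\,ds .
\]
Now move $x$ on $\partial B_\rho$ with velocity $v$. The variation field
$V$ of the geodesics from $x_0$ to the moving point lies in $\mathcal V$
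and satisfies $V'=\nabla_V\nabla r=UV$. For this field the last integral
vanishes.
\end{proof}

Our curvature hypothesis is
\begin{equation}\label{K}
-\tau^2\beta^2-k_1(r)\le K_r\le-\beta^2+k_2(r),
\end{equation}
where $\beta\ge0$ and $\tau\ge1$ are constants, and $k_1,k_2\ge0$ are
continuous functions with
\begin{equation}\label{ab}
a:=\int_0^\infty s\,k_1(s)\,ds<\infty,\qquad
b:=\int_0^\infty s\,k_2(s)\,ds<1 .
\end{equation}
Set $h=\beta r\coth(\beta r)$ if $\beta>0$, and $h=1$ if $\beta=0$. Thus
$h\ge1$.

\begin{lemma}
Under \eqref{K} and \eqref{ab}, every unit vector $v\perp\nabla r$
satisfies
\[
(1-b)\,h\le H(v,v)\le\tau(1+a)\,h .
\]
\end{lemma}

\begin{proof}
For $c\ge0$, let $N_c(V)=\int_0^\rho(|V'|^2+c^2|V|^2)\,ds$. Since
$V(0)=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|V(s)|^2\le s\int_0^s|V'|^2\le s\,N_c(V).
\end{equation}
So $\int_0^\rho k_1|V|^2\le aN_{\tau\beta}(V)$ and
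$\int_0^\rho k_2|V|^2\le bN_\beta(V)$, and \eqref{K} implies
\begin{equation}\label{forms}
(1-b)\,N_\beta(V)\le I(V)\le(1+a)\,N_{\tau\beta}(V)
\qquad\text{for all }V\in\mathcal V .
\end{equation}
The convex functional $N_c$ is minimized on $\mathcal V$ by the solution
of $V''=c^2V$. With $v$ extended by parallel transport, this solution is
$V=\frac{\sinh cs}{\sinh c\rho}\,v$, and
\begin{equation}\label{model}
\min_{\mathcal V}N_c=\langle V'(\rho),v\rangle=c\coth(c\rho).
\end{equation}
(For $c=0$, read $V=\frac s\rho v$ and $\min N_0=\frac1\rho$.) Take
minima in \eqref{forms} and apply Lemma 3.1. The assertion follows,
because $\coth$ is decreasing and $\tau\ge1$.
\end{proof}

\begin{theorem}
Assume \eqref{K} and \eqref{ab}, and put
\begin{equation}\label{lam}
\lambda=m-(m-1)b-2pd_F\,\tau(1+a).
\end{equation}
Suppose that $\lambda>0$, and that $\lambda\ge1$ if $\beta>0$. Then
\eqref{mono} holds for every $\omega\in A^p(\xi)$ that satisfies an
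$F$-conservation law.
\end{theorem}

\begin{proof}
The radial eigenvalue of $H$ is $1\le\tau(1+a)h$. By Lemma 3.2,
\[
\tr H-2pd_FH_{\max}\ge1+(m-1)(1-b)h-2pd_F\,\tau(1+a)h=1+(\lambda-1)h .
\]
The right side is at least $\lambda$, since either $h=1$, or $h\ge1$ and
$\lambda\ge1$. Lemma 2.1 now applies.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.1]{DW}}]
Assume one of {\rm(i)}, {\rm(ii)}, {\rm(iii)}. If $\omega\in A^p(\xi)$
satisfies an $F$-conservation law, then \eqref{mono} holds with
$\lambda$ as in \eqref{lamDW}.
\end{corollary}

\begin{proof}
We only have to name the parameters in Theorem 3.1. For (i), take
$k_1=k_2=0$ and $\tau=\alpha/\beta$; the inequality
$(m-1)\beta\ge2p\alpha d_F$ says exactly that $\lambda\ge1$. For (ii) and
(iii), take $\beta=0$, $\tau=1$, $k_1=A(1+r^2)^{-1-\epsilon}$ and
$k_2=B(1+r^2)^{-1-\epsilon}$, with $A=B=0$ for (ii). Then $a=A/2\epsilon$
and $b=B/2\epsilon$. Since $1+a\le e^a$, the exponent \eqref{lam} is at
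least the positive exponent \eqref{lamDW}. Finally, \eqref{mono} remains
true when $\lambda$ is decreased.
\end{proof}

\begin{remark}
(a) In case (iii) with $A>0$, the exponent \eqref{lam} is strictly larger
than \eqref{lamDW}. (b) Theorem 3.1 allows $\beta>0$ together with
nonzero $k_1$ and $k_2$. The curvature may then be positive in places and
negatively pinched at infinity, a situation that (i)--(iii) exclude.
\end{remark}

The remaining curvature condition of \cite{DW} can be handled in the same
way. The next result is not needed for Theorem 3.1.

\begin{proposition}
Suppose that $-Ar^{2q}\le K_r\le-Br^{2q}$, where $A\ge B>0$ and $q>0$.
Put
\[
B_0=\min\Big\{1,\ -\tfrac{q+1}2+\sqrt{B+\big(\tfrac{q+1}2\big)^2}\Big\},
\qquad C=\sqrt A\coth\sqrt A ,
\]
and assume that $\delta:=(m-1)B_0-2pd_FC\ge0$. If $\omega\in A^p(\xi)$
satisfies an $F$-conservation law, then \eqref{mono} holds with
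$\lambda=1+\delta$.
\end{proposition}

\begin{proof}
Let $\sigma=\max\{1,\rho\}^{q+1}$. It suffices to show that
\begin{equation}\label{iv}
B_0\,\sigma\le H(v,v)\le C\sigma .
\end{equation}
Indeed, $C\sigma\ge1$, so \eqref{iv} gives
$\tr H-2pd_FH_{\max}\ge1+\delta\sigma\ge1+\delta$, and Lemma 2.1 applies.

We have $N_0\le I\le N_c$ with $c=\sqrt A\,\rho^q$. By Lemma 3.1 and
\eqref{model},
\[
1\le H(v,v)\le y\coth y,\qquad y=\sqrt A\,\rho^{q+1}.
\]
Since $y\coth y$ increases and $\coth y$ decreases, this proves the upper
bound in \eqref{iv}. It also proves the lower bound for $\rho\le1$.

Let $\rho>1$ and $u=B_0s^q$. On $[1,\rho]$ we have
$u'+u^2\le(qB_0+B_0^2)s^{2q}\le Bs^{2q}$, and hence
\[
(u|V|^2)'\le|V'|^2+(u'+u^2)|V|^2\le|V'|^2-\langle RV,V\rangle .
\]
Integrate over $[1,\rho]$, and use $B_0|V(1)|^2\le\int_0^1|V'|^2$ and
$K_r\le0$. This gives $B_0\rho^q\le I(V)$ for all $V\in\mathcal V$, which
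is the lower bound.
\end{proof}

\begin{remark}
In \cite[Proposition 4.1]{DW}, the formula is proved with
$B_\rho\setminus B_1$ in place of $B_\rho$, under the additional
hypothesis $\int_{\partial B_1}S(\nabla r,\nabla r)\ge0$, numbered (4.15)
there. That formula follows from Proposition 3.1 without this hypothesis,
since $-\rho^{-\lambda}\int_{B_1}f\,dv$ is nondecreasing in $\rho$.
\end{remark}

\section{Vanishing Theorems and Liouville Type Results}

In this section $M$ and $\lambda$ are as in Theorem 3.1, Corollary 3.1 or
Proposition 3.1. In particular $\lambda>0$.

\subsection{Vector bundle valued $p$-forms}

\begin{theorem}
If $\omega\in A^p(\xi)$ satisfies an $F$-conservation law and
\begin{equation}\label{growth}
\liminf_{\rho\to\infty}\frac1{\rho^{\lambda}}
\int_{B_\rho}F\Big(\frac{|\omega|^2}2\Big)dv=0,
\end{equation}
then $\omega\equiv0$ on $M$. This is the case when the integral is
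$o(\rho^\lambda)$, and in particular when $\omega$ has finite energy.
\end{theorem}

\begin{proof}
Let $\rho_2\to\infty$ in \eqref{mono} along a sequence realizing
\eqref{growth}. Then $\int_{B_{\rho_1}}f\,dv=0$ for every $\rho_1$. As
$F(t)>0$ for $t>0$, we conclude that $\omega\equiv0$.
\end{proof}

\begin{remark}
Theorem 4.1 contains \cite[Theorem 5.1]{DW}. It also contains
\cite[Theorem 5.2]{DW}, where (4.15) is assumed and $\omega$ is shown to
vanish on $M\setminus B_1$.
\end{remark}

\subsection{$F$-harmonic maps and $F$-Yang-Mills fields}

An $F$-harmonic map $u$ is a critical point of $\int F(|du|^2/2)\,dv$
under compactly supported variations. An $F$-Yang-Mills field $R^\nabla$
is the curvature of a connection that is critical for
$\int F(|R^\nabla|^2/2)\,dv$ in the same sense. The $1$-form $du$ and the
$2$-form $R^\nabla$ satisfy an $F$-conservation law
\cite[Corollary 2.2 and Theorem 3.1]{DW}. These two facts are used only
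for the following application of Theorem 4.1, which includes
\cite[Theorems 5.3 and 5.6]{DW}.

\begin{corollary}
With $p=1$, an $F$-harmonic map $u:M\to N$ is constant if $du$ satisfies
\eqref{growth}. With $p=2$, an $F$-Yang-Mills field on $M$ vanishes if it
satisfies \eqref{growth}.
\end{corollary}

\end{document}
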